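# Normalized solutions with critical growth: infinitely many solutions for every mass, and a sharp mass threshold in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+\omega u=f(u)$ in $\mathbb R^N$ with prescribed $L^2$ norm $a$. For $f(u)=\mu|u|^{q-2}u+|u|^{2^*-2}u$ with $2+\frac4N<q<2^*$, we show that radial solutions with any prescribed number of nodes exist for all $a,\mu>0$ if and only if $N\ge4$, or $N=3$ and $q>5$. For $N=2$ and mass-supercritical $f$ of critical growth $e^{\alpha_0t^2}$, we find a positive solution whenever $\alpha_0^4a^2\liminf_{t\to\infty}t^4F(t)e^{-\alpha_0t^2}>2\pi e^{2\gamma-3}$, where $F'=f$ and $\gamma$ is Euler's constant. We prove that this constant is optimal.

## 1. Introduction

Write $|\cdot|_s$ for the norm of $L^s(\mathbb R^N)$. Given $a>0$, we look for pairs $(u,\omega)\in H^1(\mathbb R^N)\times\mathbb R$ with

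$$-\Delta u+\omega u=f(u)\ \text{ in }\mathbb R^N,\qquad |u|_2=a. \tag{1}$$

Put $F(t)=\int_0^tf$ and $J(u)=\frac12|\nabla u|_2^2-\int F(u)$. Alves, Ji and Miyagaki [1] proved two existence theorems for (1) with critical $f$, one for $N\ge3$ and one for $N=2$. We improve both.

### 1.1 Dimension $N\ge3$

Let $p=2^*=\frac{2N}{N-2}$ and

$$f(u)=\mu|u|^{q-2}u+|u|^{p-2}u,\qquad \mu>0,\quad 2+\tfrac4N<q<p. \tag{2}$$

**Known results.** One solution is found in [1] for large $\mu$. Soave [16] obtained a positive ground state, under a smallness condition in some cases. Li [14] and Wei and Wu [17] obtained one for all $a,\mu>0$. Infinitely many solutions are known for Sobolev subcritical $f$ (Bartsch and de Valeriola [4]). The multiplicity results [2, 11] for critical $f$ concern $q<2+\frac4N$ and give finitely many solutions. To my knowledge, infinitely many solutions of (1)–(2) were not known.

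A *node* of a radial function is a zero in $0<r<\infty$.

**Theorem 1.** *Let $N\ge3$, let $f$ be given by (2), and put $\nu=\frac{p-2}{p-q}$.*

*(a) Suppose $N\ge4$, or $N=3$ and $q>5$. For all $a,\mu>0$ and every integer $k\ge0$, problem (1) has a radial solution $(u_k,\omega_k)$ with exactly $k$ nodes. Moreover $J(u_k)\to\infty$, while $0<\inf_k\omega_k\le\sup_k\omega_k<\infty$.*

*(b) Suppose $N=3$ and $q\le5$. For each $k$, a radial solution with exactly $k$ nodes exists if $\mu^\nu a^2$ is large enough. However, every radial solution has at most $C(q)\,\mu^\nu a^2$ nodes. In particular, no radial solution changes sign if $\mu^\nu a^2$ is small.*

### 1.2 Dimension $N=2$

Assume:

- **(F1)** $f\in C([0,\infty))$ and $f(t)=o(t^3)$ as $t\to0$.
- **(F2)** For some $\alpha_0>0$, as $t\to\infty$, $f(t)e^{-\alpha t^2}$ tends to $0$ if $\alpha>\alpha_0$ and to $\infty$ if $\alpha<\alpha_0$.
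- **(F3)** $0<4F(t)\le tf(t)$ for $t>0$.

**Known results.** In [1] a solution is found when $\alpha_0=4\pi$, $a<1$, $tf\ge\theta F$ with $\theta>4$, and

$$f(t)\ge\mu t^{\sigma-1}\quad\text{for all }t>0, \tag{3}$$

with $\sigma>4$ and $\mu$ large. Chang, Liu and Yan [6] allow all $a$ and $\alpha_0$, and replace $tf\ge\theta F$ by the monotonicity of $(tf-2F)/t^4$. They still need (3) with $\mu$ large depending on $a$. Both sets of hypotheses imply (F1)–(F3).

Large parameters have also been avoided for nonlinearities modelled on $te^{\alpha_0t^2}$; see for example [7]. Such $f$ satisfy the usual lower bound $\liminf_{t\to\infty} tf(t)e^{-\alpha_0t^2}>0$, which goes back to [8].

Let $\gamma$ be Euler's constant, and set

$$\ell=\liminf_{t\to\infty}t^4F(t)e^{-\alpha_0t^2}\in[0,\infty],\qquad C_*=2\pi e^{2\gamma-3}.$$

**Theorem 2.** *Assume (F1)–(F3). There is $a_*\in[0,\infty)$ such that (1) has a positive radial solution with $\omega>0$ for every $a>a_*$. If $\ell>0$, then*

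$$a_*^2\le \frac{C_*}{\alpha_0^4\,\ell}.$$

*In particular, every mass is attained if $\ell=\infty$. If (3) holds, then also $a_*^2\le C(\sigma,\alpha_0)/\mu$.*

This contains the planar existence statements of [1, 6]. It gives all masses as soon as $t^3f(t)e^{-\alpha_0t^2}\to\infty$. The next result shows that neither the power $t^4$ nor the constant $C_*$ can be improved.

**Theorem 3.** *Let $\alpha_0,\ell,a_0\in(0,\infty)$ satisfy $\alpha_0^4\ell a_0^2<C_*$. There is $f$ satisfying (F1)–(F3), with $F(t)=\ell t^{-4}e^{\alpha_0t^2}$ for large $t$, such that (1) has no positive solution for any $a\le a_0$.*

The $f$ we construct also satisfies $tf\ge14F$, and (3) for some $\sigma$ and $\mu$. So for positive solutions, the largeness of $\mu$ in the planar theorem of [1] cannot simply be dropped, unlike in dimension $N\ge3$.

We do not address nonradial solutions in case (b) of Theorem 1, or the equality case $\alpha_0^4\ell a^2=C_*$.

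### 1.3 Methods and credit

Theorem 1 is proved by shooting with two parameters. The zero counting follows McLeod, Troy and Weissler [15]. Following the mass along a family of fixed-frequency solutions is in the spirit of Jeanjean, Zhang and Zhong [12]. The exponent $2^*-1$ is a familiar borderline for nodal radial solutions without a mass constraint; compare [3, 13]. The main point here is that our mass estimates are independent of $u(0)$ and of the number of nodes.

Theorem 2 uses Jeanjean's mountain pass construction [10] and test functions of Carleson–Chang type [5]. Theorem 3 uses the standard Liouville blow-up, together with an exact identity that yields the constant.

Letters $c,C$ denote positive constants that may change from line to line.

## 2. The radial equation for $N\ge3$

Put $m=\frac{N-2}2$ and $c_q=\frac Nq-m>0$, so that $mp=N$ and $m(p-2)=2$. By standard regularity theory, radial solutions of (1)–(2) are $C^2$ and tend to $0$ at infinity. The Pohozaev and Nehari identities give $\omega|u|_2^2=\mu c_q|u|_q^q$, so $\omega>0$.

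Define $\kappa>0$ by $\mu\kappa^{q-2}+\kappa^{p-2}=\omega$, and let $\tau=\mu/(\mu+\kappa^{p-q})$. The map $\omega\mapsto\tau$ is a homeomorphism of $(0,\infty)$ onto $(0,1)$. The substitution $u(x)=\pm\kappa v(\sqrt\omega|x|)$ gives

$$v''+\frac{N-1}rv'+g(v)=0,\qquad v(0)=\alpha>0,\quad v'(0)=0, \tag{4}$$

where

$$g(v)=f_\tau(v)-v,\qquad f_\tau(v)=\tau|v|^{q-2}v+(1-\tau)|v|^{p-2}v.$$

We allow $\tau\in[0,1]$ in (4). Let $G(v)=\int_0^vg$. Then $vg(v)<0$ for $0<|v|<1$ and $vg(v)>0$ for $|v|>1$. Uniformly in $\tau$, we have $G(v)\le-cv^2$ for $|v|\le1$, and $G(v)\to\infty$ as $|v|\to\infty$. Set

$$E=\tfrac12v'^2+G(v),\qquad P=r^NE+mr^{N-1}vv'.$$

Direct computation gives

$$E'=-\frac{N-1}rv'^2,\qquad (r^{2N-2}E)'=(2N-2)r^{2N-3}G(v),\qquad P'=r^{N-1}\big(c_q\tau|v|^q-v^2\big). \tag{5}$$

Solutions of (4) are global, have simple zeros, and depend continuously on $(\tau,\alpha)$ in $C^1_{\rm loc}[0,\infty)$. Let $Z(\tau,\alpha)$ be the number of zeros. We call $v$, or $(\tau,\alpha)$, a *bound state* if $v(r)\to0$ as $r\to\infty$. For a bound state put $M=|v|_2^2$, viewing $v$ as a function on $\mathbb R^N$.

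For $0<\tau<1$ we have $\omega=\kappa^{p-2}/(1-\tau)$ and $\kappa^{p-q}=\mu(1-\tau)/\tau$. Hence

$$\mu^\nu|u|_2^2=\Lambda(\tau,\alpha):=\tau^\nu(1-\tau)^{\frac N2-\nu}M. \tag{6}$$

The condition $q>2+\frac4N$ is equivalent to $\nu>\frac N2$. We must find bound states with $Z=k$ and $\Lambda=\mu^\nu a^2$.

**Lemma 1 (uniform decay).** *Let $R\ge1$, $K>0$ and $\eta=(1-2^{2-q})^{1/2}$. If $0\le E\le K$ on $[R,\infty)$, then $|v|+|v'|\le Ce^{-\eta r}$ there, with $C=C(N,q,R,K)$.*

*Proof.* Both $v$ and $v'$ are uniformly bounded on $[R,\infty)$. If $T\ge R$ and $|v(T)|\ge\frac12$, then $\int_T^{T+1}v'^2\ge c$. Otherwise a sequence of translated solutions would converge in $C^1[0,1]$ to a constant $\bar v\neq0$ with $g(\bar v)=0$ and $G(\bar v)\ge0$, for some $\tau\in[0,1]$. No such constant exists. Thus for such $T$,

$$E(T)\ge E(T)-E(T+1)\ge c/T. \tag{7}$$

If in addition $|v|\le\frac12$ on $[r,T]$, then $v'^2\ge c(T^{-1}+v^2)$ there. Integrating gives $T-r\le C\log(1+T)$.

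Let $T_0=R-1$. As long as it exists, let $T_{j+1}$ be the first point of $[T_j+1,\infty)$ where $|v|\ge\frac12$. By the last estimate, $T_j\le Cj\log(1+T_j)$ for $j\ge1$, and hence $T_j\le Cj\log(1+j)$. By (7), $\sum_{j\ge1}1/T_j\le CK$. Since $\sum1/(j\log(1+j))$ diverges, the number of points $T_j$ is uniformly bounded.

So $|v|<\frac12$ on $[R',\infty)$ for a uniform $R'$. There $\Delta v=V(r)v$ with $V\ge\eta^2$, and the maximum principle for bounded solutions gives $|v|\le e^{-\eta(r-R')}$. The bound on $v'$ follows from the equation. ∎

If $v\to0$, then $E\ge0$ because $E$ is nonincreasing. So bound states are exactly the solutions with $E\ge0$ everywhere, and they lie in $H^1$. Since $E\le G(\alpha)$, Lemma 1 and dominated convergence show that $M$ is continuous on the closed set of bound states. Integrating $P'$ gives

$$M=c_q\tau|v|_q^q. \tag{8}$$

**Lemma 2 (counting zeros).** *$Z$ is finite. It is constant near any point that is not a bound state. Near a bound state with $Z=k$, it takes only the values $k$ and $k+1$.*

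*Proof.* If $E(R)<0$ for some $R$, the same holds for nearby solutions, and none of them vanishes on $[R,\infty)$. As zeros are simple, $Z$ is finite and locally constant.

We claim that there is $c_0>0$ with the following property. If $R\ge1$, $|v(R)|<\frac14$ and $RE(R)<c_0$, then $|v(r)|<\frac12$ at every $r\ge R$ with $E(r)\ge0$.

Suppose that $r_2>R$ is the first point with $|v|=\frac12$, and that $E(r_2)\ge0$. Let $r_1$ be the last point before $r_2$ with $|v|=\frac14$. On $[r_1,r_2]$ we have $|v'|\ge c$, so $r_2\le Cr_1$. The first identity in (5) then gives $r_1E(r_1)\ge c_0$ for a constant $c_0=c_0(N,q)$. The second gives $r_1E(r_1)\le RE(R)$. This proves the claim.

Now let $v$ be a bound state. By Lemma 1, choose $R\ge1$ with $RE(R)<c_0$ and $|v|<\frac14$ on $[R,\infty)$. At a positive local maximum of $|v|$ we have $|v|\ge1$, so $v$ has no zero in $[R,\infty)$. Nearby solutions have the same number of zeros in $[0,R]$. If one of them had two further zeros, it would reach $|v|\ge1$ between them while $E>0$. This contradicts the claim. ∎

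**Lemma 3 (shooting).** *Let $\mathcal R=[\tau_0,\tau_1]\times[1,\bar\alpha]$ with $0<\tau_0<\tau_1<1$, and let $\Lambda_0>0$. Suppose that $Z>k$ on the top side of $\mathcal R$, that $\Lambda<\Lambda_0$ at all bound states on the left side, and that $\Lambda>\Lambda_0$ at all bound states on the right side. Then $\mathcal R$ contains a bound state with $Z=k$ and $\Lambda=\Lambda_0$.*

*Proof.* The set $O=\{Z>k\}\cap\mathcal R$ is relatively open and contains the top side. It misses the bottom side, where $v\equiv1$. By Lemma 2, its relative boundary $\Sigma$ consists of bound states with $Z=k$.

Suppose $\Lambda\ne\Lambda_0$ on $\Sigma$. Let $\Sigma_-$ be the union of the left side and $\Sigma\cap\{\Lambda<\Lambda_0\}$. Let $\Sigma_+$ be the union of the right side and $\Sigma\cap\{\Lambda>\Lambda_0\}$. These sets are compact and disjoint. By the Poincaré–Miranda theorem, the functions

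$$\operatorname{dist}(\cdot,\Sigma_-)-\operatorname{dist}(\cdot,\Sigma_+),\qquad \operatorname{dist}(\cdot,\mathcal R\setminus O)-\operatorname{dist}(\cdot,O)$$

have a common zero in $\mathcal R$. But the second vanishes only on $\Sigma$, where the first does not vanish. ∎

**Lemma 4 (a bound independent of $\alpha$).** *Let $\tau_1<1$. For all $\tau\le\tau_1$ and $\alpha>0$,*

$$r^m|v|+r^{m+1}|v'|\le C\quad\text{on }(0,1].$$

*Consequently $|v|\le C$ on $[1,\infty)$, and $M\le C$ for bound states. Here $C=C(N,q,\tau_1)$.*

*Proof.* Let $w=r^mv$ and $b=N-mq>0$. Then

$$P=\tfrac12(rw')^2-\tfrac12(m^2+r^2)w^2+\tfrac\tau qr^b|w|^q+\tfrac{1-\tau}p|w|^p.$$

So $\frac12(rw')^2+|w|^q\le P+C$ on $(0,1]$. By (5),

$$P'\le c_qr^{b-1}|w|^q\le c_qr^{b-1}(P+C).$$

Since $P(0)=0$, Gronwall's inequality bounds $P$ from above on $(0,1]$. This bounds $w$ and $rw'$. In particular $E(1)\le C$. The remaining statements follow from the monotonicity of $E$ and Lemma 1. ∎

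The next two lemmas use $q>p-1$. In the range (2), this is exactly the hypothesis of Theorem 1(a), because $p-1\le2+\frac4N$ for $N\ge4$.

**Lemma 5 (oscillation).** *Let $q>p-1$ and $0<\tau_0<\tau_1<1$. Then $Z(\tau,\alpha)\to\infty$ as $\alpha\to\infty$, uniformly for $\tau\in[\tau_0,\tau_1]$.*

*Proof.* Take any $K>1$ so large that all these solutions satisfy $|v|<K$ on $[1,\infty)$, and that $G(t)\ge0$ and $c_q\tau t^q\ge t^2$ for $t\ge K$.

**Claim.** There is $A(K)\geq 2K$ such that, if $\rho\ge0$, $v'(\rho)=0$ and $v\ge-K$ on $[\rho,\infty)$, then $v(\rho)\le A(K)$.

The claim implies the lemma. Indeed, a critical value above $A(K)$ must be followed by a critical value below $-K$. By oddness the same holds with signs reversed. So if $\alpha$ exceeds the $j$-fold iterate of $A(\cdot)$ at $K$, then $v$ has at least $j$ zeros.

To prove the claim, let $A=v(\rho)>2K$, and allow constants to depend on $K$. Let $\sigma_1<\sigma<1$ be the first points after $\rho$ where $v=A/2$ and $v=K$, respectively. On $(\rho,\sigma]$ we have $v'<0$ and $P\ge P(\rho)\ge0$. Put

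$$\psi=-r^{N-1}v',\qquad \phi=mv+\tfrac12rv',\qquad y=-rv'/v,\qquad w=r^mv.$$

Then

$$\psi'=r^{N-1}g(v),\qquad \phi'=-\tfrac r2g(v),\qquad P=r^NG(v)-\psi\phi.$$

*Upper bound for $y(\sigma)$.* Since $v\ge-K$, we have $\phi'\le C$ on $[\rho,1]$. By Lemma 4, $|\phi(1)|\le C$. Hence $\phi(\sigma)+L\ge1$ for a constant $L>0$.

Because $q>\max(2,p-1)$, the function $c_q\tau t^q-t^2-Lg(t)$ is bounded below for $t\ge0$. Integrating $(P-L\psi)'$ over $[\rho,\sigma]$ gives $(P-L\psi)(\sigma)\ge-C\sigma^N$. So at $r=\sigma$,

$$\psi\le\psi(\phi+L)=\sigma^NG(K)-(P-L\psi)\le C\sigma^N.$$

This means that

$$y(\sigma)\le C\sigma^2. \tag{9}$$

*Growth of $y$.* On $(\rho,\sigma]$, the equation gives

$$ry'=\frac{2P}{w^2}+r^2\,\frac{vg(v)-2G(v)}{v^2}\ge c\,r^2v^{p-2}=c\,w^{p-2}. \tag{10}$$

Since $rw'/w=m-y$, the function $\log w$ is concave in $\log r$ there.

Next, $\phi(\rho)=mA$, $\phi(\sigma_1)\le mA/2$, and $g(v)\le Av^{p-2}$ on $[\rho,\sigma_1]$. Therefore

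$$\int_\rho^{\sigma_1}rv^{p-2}\,dr\ge m.$$

This has two consequences. First, $\sigma_1^2A^{p-2}\ge2m$, so $w(\sigma_1)\ge c$. Second, $y(\sigma)\ge c$ by (10). Then (9) gives $\sigma\ge c$, so $w(\sigma)\ge c$.

By concavity, $w\ge c$ on all of $[\sigma_1,\sigma]$. Now (9) and (10) give $\log(\sigma/\sigma_1)\le C$, so $\sigma_1\ge c$. Finally, Lemma 4 gives $A/2=v(\sigma_1)\le C\sigma_1^{-m}\le C$. ∎

**Lemma 6 (lower mass bound).** *If $q>p-1$, all bound states with $\tau\ge\frac12$ satisfy $M\ge c(N,q)>0$.*

*Proof.* We have $|f_\tau(t)|\le\frac12|t|+C|t|^q$. Also $v=\Gamma*f_\tau(v)$, where $\Gamma$ is the fundamental solution of $1-\Delta$. Since $|\Gamma|_1=1$, (8) gives

$$|f_\tau(v)|_1\le\tfrac12|v|_1+C|v|_q^q\le\tfrac12|f_\tau(v)|_1+CM.$$

These norms are finite by Lemma 1. As $\Gamma\in L^s$ for $s=\frac N{N-1}\in(1,2)$, we get $|v|_s\le CM$. Write $2=\vartheta s+(1-\vartheta)q$ with $0<\vartheta<1$. Hölder's inequality and (8) give

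$$M\le|v|_s^{s\vartheta}|v|_q^{q(1-\vartheta)}\le CM^{1+\vartheta(s-1)}.$$

Since $M>0$, the lemma follows. ∎

## 3. Proof of Theorem 1

Put $\Lambda_0=\mu^\nu a^2$.

### Part (a)

By (6) and Lemmas 4 and 6, all bound states satisfy

$$\Lambda\le C\tau^\nu\ \text{ if }0<\tau\le\tfrac12,\qquad \Lambda\ge c(1-\tau)^{\frac N2-\nu}\ \text{ if }\tfrac12\le\tau<1.$$

Since $\nu>N/2$, there are $0<\tau_0<\tau_1<1$ such that $\Lambda<\Lambda_0$ for $\tau\le\tau_0$ and $\Lambda>\Lambda_0$ for $\tau\ge\tau_1$. Given $k$, Lemma 5 provides $\bar\alpha$ such that Lemma 3 applies. This gives $(u_k,\omega_k)$.

The numbers $\tau_0,\tau_1$ do not depend on $k$. So the $\omega_k$ stay in a compact subset of $(0,\infty)$, and $\mu|t|^q\le\omega_kt^2+C|t|^p$ uniformly in $k$.

Let $\tilde u$ be the restriction of $u_k$ to one nodal domain. Testing the equation with $\tilde u$ gives $|\nabla\tilde u|_2^2\le C|\tilde u|_p^p$. By Sobolev's inequality, $|\nabla\tilde u|_2^2\ge c$. The Pohozaev identity then yields

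$$J(u_k)=\tfrac1N|\nabla u_k|_2^2-\tfrac12\omega_ka^2\ge c(k+1)-C.$$

### Part (b): existence

For $\tau=1$, (4) is the subcritical pure power equation. It has solutions with any given number of zeros [15]. Choose $\bar\alpha$ with $Z(1,\bar\alpha)>k$, and then $\tau_0\in(0,1)$ with $Z(\tau,\bar\alpha)>k$ for all $\tau\in[\tau_0,1]$.

The bound states in $[\tau_0,1]\times[1,\bar\alpha]$ form a compact set, so $c\le M\le C$ on it. By (6), for every large $\Lambda_0$, Lemma 3 applies with $\tau_1$ close enough to $1$.

### Part (b): the bound on the number of nodes

Now $N=3$, $p=6$ and $\frac{10}3<q\le5$. Constants depend only on $q$. Let $v$ be a bound state with $0<\tau<1$ and $k\ge1$ zeros.

At a critical point we have $G(v)=E\ge0$ and $v\ne0$. So $|v|>1$ there, and $|v|$ has a strict local maximum. Thus $v$ decreases through its first zero $z$ to a local minimum $v(\rho)=-A<-1$. Since $E$ is nonincreasing, $|v|\le A$ on $[z,\infty)$. The function $U=rv$ satisfies $U''=U-rf_\tau(v)$.

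*Step 1: $\rho\le C$.* Where $|v|\ge2$ we have $g(v)/v\ge1$. By Sturm comparison for $U$, any interval on which $|v|\ge2$ has length at most $\pi$.

Fix $K$ such that $E\ge K$ and $|v|\le2$ imply $|v'|\ge1$. Suppose $\rho\ge11$. If $E(11)\ge K$, the monotonicity of $v$ on $[0,11]$ gives $11\le2\pi+4$, which is false. So $E(11)<K$, and Lemma 1 gives $1<A\le Ce^{-\eta\rho}$. Hence $\rho\le C$.

*Step 2: $(1-\tau)A^{6-q}\le C\tau$.* Let $L=(\tau/(1-\tau))^{1/(6-q)}$. Then

$$\tau t^q\le Lf_\tau(t)\quad\text{for }t\ge0.$$

For $t\le L$ this follows from the first term of $f_\tau$. For $t\ge L$ it follows from the second, because $q\le5$.

Multiplying the equation for $U$ by $\sinh r$ gives $\int_0^zf_\tau(v)\,r\sinh r\,dr=|U'(z)|\sinh z$. Hence

$$\tfrac12zU'(z)^2=P(z)\le c_qL\int_0^zf_\tau(v)r^2\,dr\le c_qL|U'(z)|\sinh z.$$

By Step 1, $|U'(z)|\le CL$. On $[z,\rho]$ we have $(-U)''\le-U$, so $\rho A\le|U'(z)|\sinh(\rho-z)$. Thus $A\le CL$, as required. Since $A>1$, we also get $\tau\ge c$.

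*Step 3.* Let $\tilde v$ be the restriction of $v$ to one of the $k$ nodal domains in $\{|x|>z\}$. Testing the equation with $\tilde v$ and using Step 2 gives $\|\tilde v\|_{H^1}^2\le C|\tilde v|_q^q$. So $|\tilde v|_q^q\ge c$ by Sobolev's inequality. By (8), $M\ge ck$. By (6), $\mu^\nu a^2\ge\tau^\nu M\ge ck$. ∎

## 4. Proof of Theorem 2

Replacing $u$ by $\sqrt{\alpha_0}\,u$ changes $(\alpha_0,\ell,a^2)$ to $(1,\alpha_0^3\ell,\alpha_0a^2)$. So we assume $\alpha_0=1$. We set $f=0$ on $(-\infty,0)$.

We use the compact embeddings $H^1_{\rm rad}(\mathbb R^2)\subset L^s$ for $2<s<\infty$. We also use the Trudinger–Moser inequality in Cao's form [1, Lemma 4.1]. It says that $\int(e^{\beta u^2}-1)$ is finite for all $u\in H^1$ and $\beta>0$, and is bounded on $\{|\nabla u|_2^2\le D,\ |u|_2\le a\}$ if $\beta D<4\pi$.

For a bounded, radial, nonnegative $\varphi\in H^1\setminus\{0\}$ and $t>0$, put $\varphi_t(x)=t\varphi(t|\varphi|_2x/a)$. Then $|\varphi_t|_2=a$ and

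$$J(\varphi_t)=\frac{t^2}2|\nabla\varphi|_2^2-\frac{a^2}{t^2|\varphi|_2^2}\int F(t\varphi). \tag{11}$$

The function $F(t)/t^4$ is positive, nondecreasing and unbounded, so $J(\varphi_t)<0$ for large $t$. Define

$$d(a)=\inf_\varphi\sup_{t>0}J(\varphi_t),\qquad a_*=\inf\{a>0:d(a)<2\pi\}.$$

By (11), $d$ is nonincreasing. For fixed $\varphi$ and $t_0>0$, we have $J(\varphi_t)<0$ for all $t\ge t_0$ once $a$ is large. Taking $t_0$ small shows that $a_*<\infty$. Under (3), formula (11) gives $d(a)\le C(\mu a^2)^{-2/(\sigma-4)}$, so $a_*^2\le C/\mu$.

Theorem 2 now follows from two propositions.

**Proposition 7.** *If $d(a)<2\pi$, then (1) has a positive radial solution with $\omega>0$.*

*Proof.* **Step 1: approximate problems.** For $n\ge2$, let $\tilde f_n(t)=f(t)$ for $t\le n$ and $\tilde f_n(t)=f(n)(t/n)^3$ for $t\ge n$. Put

$$F_n(t)=t_+^{1/n}\int_0^t\tilde f_n,\qquad f_n=F_n',\qquad \theta_n=4+\tfrac1n.$$

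For $t>0$ we have $0<\theta_nF_n(t)\le tf_n(t)\le C_nt^{\theta_n}$. Moreover, $f_n\to f$ and $F_n/t^2\to F/t^2$ uniformly on bounded sets, and $F_n(t)/t^4\to\infty$ as $\min(n,t)\to\infty$. Given $\varepsilon>0$ and $\alpha>1$, there is $C$ independent of $n$ with

$$tf_n(t)\le\varepsilon t^4+Ct^4(e^{\alpha t^2}-1). \tag{12}$$

Let $J_n$ be the corresponding energy on $S=\{w\in H^1_{\rm rad}:|w|_2=a\}$. By the Gagliardo–Nirenberg inequality, there is $\rho_n>0$ such that

$$\tfrac14|\nabla w|_2^2\le J_n(w)\le\tfrac12|\nabla w|_2^2\qquad\text{if }w\in S,\ |\nabla w|_2\le\rho_n.$$

Also $J_n(\varphi_t)\to J(\varphi_t)$ uniformly for bounded $t$. So for large $n$, a segment of the path $t\mapsto\varphi_t$ joins a point with $|\nabla w|_2<\rho_n/2$ to a point with $J_n<0$. The mountain pass level $c_n$ on $S$ between these points is at least $\rho_n^2/4$, which exceeds the values at both ends. By a diagonal choice of $\varphi$, we may assume $\limsup c_n\le d(a)$.

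Jeanjean's construction [10, Section 2] applies the minimax principle to $(w,s)\mapsto J_n(e^sw(e^s\cdot))$. It needs only this geometry, and gives a Palais–Smale sequence $(w_j)$ for $J_n|_S$ at level $c_n$ with

$$Q(w_j):=|\nabla w_j|_2^2-\int\big(f_n(w_j)w_j-2F_n(w_j)\big)\to0.$$

Since $J_n-\frac Q{\theta_n-2}\ge(\frac12-\frac1{\theta_n-2})|\nabla w|_2^2$, the sequence is bounded. Along a subsequence $w_j\rightharpoonup u_n$, and the nonlinear terms converge by compactness.

As $Q(w_j)\to0$, the Lagrange multipliers converge to $\omega_n=2a^{-2}\int F_n(u_n)$. If $\omega_n=0$, then $u_n\le0$, so $|\nabla w_j|_2\to0$ and $c_n=0$. Hence $\omega_n>0$. Testing the equations gives

$$|\nabla w_j|_2^2+\omega_n|w_j|_2^2\to|\nabla u_n|_2^2+\omega_n|u_n|_2^2,$$

so the convergence is strong. By the maximum principle, $u_n\in S$ is a positive solution of $-\Delta u_n+\omega_nu_n=f_n(u_n)$. It satisfies

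$$2\int F_n(u_n)=\omega_na^2,\qquad |\nabla u_n|_2^2=2c_n+\omega_na^2,\qquad \int f_n(u_n)u_n=2c_n+2\omega_na^2. \tag{13}$$

**Step 2: $(\omega_n)$ is bounded.** Suppose $\omega_n\to\infty$ along a subsequence. Define $\beta_n>0$ by $2F_n(\beta_n)=\omega_n\beta_n^2$. Then $\beta_n\to\infty$ and $\beta_n^2/\omega_n=\beta_n^4/(2F_n(\beta_n))\to0$. Since $F_n/t^4$ is increasing,

$$f_n(t)\ge2\omega_nt\ \text{ for }t\ge\beta_n,\qquad 2F_n(t)\le\omega_nt^4/\beta_n^2\ \text{ for }0\le t\le\beta_n.$$

The quantity $u_n'^2+2F_n(u_n)-\omega_nu_n^2$ is nonincreasing in $r$, and it is nonnegative because $u_n\to0$ at infinity. So at any critical point, $u_n\ge\beta_n$ and $u_n''<0$. Thus $u_n$ is strictly decreasing.

Let $u_n(r_n)=\beta_n$. In $B_{r_n}$ we have $-\Delta u_n\ge\omega_nu_n$. Comparison with the first Dirichlet eigenvalue gives $\sqrt{\omega_n}\,r_n\le3$. For $r>r_n$ we have $u_n'^2\ge\omega_nu_n^2(1-u_n^2/\beta_n^2)$, so $u_n\le\beta_n\operatorname{sech}(\sqrt{\omega_n}(r-r_n))$.

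Put $v_n(x)=\omega_n^{-1/2}u_n(\omega_n^{-1/2}x)$. Then $|v_n|_2=a$ and

$$\int_{|x|>3}v_n^2\le C\beta_n^2/\omega_n\to0.$$

By (13), $(v_n)$ is bounded in $H^1$ and $\omega_n^{-2}\int F_n(\sqrt{\omega_n}v_n)=a^2/2$. Fatou's lemma forces every weak limit of $(v_n)$ to vanish. So $\int_{B_3}v_n^2\to0$ as well, a contradiction.

**Step 3: passing to the limit.** Along a subsequence, $\omega_n\to\omega$ and $u_n\rightharpoonup u\geq0$ in $H^1_{\rm rad}$, with locally uniform convergence away from the origin. By (13), $\int f_n(u_n)u_n$ is bounded. So $f_n(u_n)$ is uniformly integrable on balls and converges to $f(u)$ in $L^1_{\rm loc}$, as in [8].

Thus $-\Delta u+\omega u=f(u)$. By the Trudinger–Moser inequality and elliptic regularity, $u$ is a classical radial solution. Integrating the equations over $B_1$ gives $u_n'(1)\to u'(1)$.

Both $u$ and $u_n$, with their own $F$ and $\omega$, satisfy the local Pohozaev identity

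$$\int_{B_r}\big(2F(u)-\omega u^2\big)=\pi r^2\big(u'^2+2F(u)-\omega u^2\big)(r). \tag{14}$$

Taking $r=1$ shows that $\int_{B_1}F_n(u_n)\to\int_{B_1}F(u)$. Outside $B_1$ we have $F_n(u_n)\le Cu_n^4$, and $u_n\to u$ in $L^4$. Hence $\int F_n(u_n)\to\int F(u)$, and $\omega a^2=2\int F(u)$.

**Step 4: the limit has mass $a$.** Suppose $u=0$. Then $\omega=0$, and (13) gives $\limsup|\nabla u_n|_2^2<4\pi$. Use (12) with $\varepsilon$ small and $\alpha$ close to $1$, together with the Hölder, Trudinger–Moser and Gagliardo–Nirenberg inequalities. For some large $s$, we obtain

$$|\nabla u_n|_2^2\le\int f_n(u_n)u_n\le\tfrac12|\nabla u_n|_2^2+C|u_n|_{4s}^4.$$

Therefore

$$|\nabla u_n|_2^2\le C|u_n|_{4s}^4\le C|\nabla u_n|_2^{4-2/s}.$$

The middle term tends to $0$ by compactness, whereas the outer inequality gives $|\nabla u_n|_2\ge c$. This is a contradiction.

So $u\ne0$, and hence $u>0$ and $\omega>0$. Letting $r\to\infty$ in (14) along a suitable sequence gives $\omega|u|_2^2=2\int F(u)=\omega a^2$. ∎

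**Proposition 8.** *If $a^2\ell>C_*$, then $d(a)<2\pi$.*

*Proof.* Let $K_0$ and $K_1=-K_0'$ be the modified Bessel functions. We use $\int_0^\infty K_0^2\,r\,dr=\frac12$, the identity $(rK_0K_1)'=-r(K_0^2+K_1^2)$, and the expansions

$$K_0(r)=\log\frac{2e^{-\gamma}}r+O(r^2|\log r|),\qquad rK_1(r)=1+O(r^2|\log r|)\qquad(r\to0). \tag{15}$$

Take $\varphi(x)=K_0\big(\sqrt{|x|^2+\delta^2}\big)$ and $L=\log(2e^{-\gamma}/\delta)$, and let $\delta\to0$. Then $|\varphi|_2^2\le\pi$, and

$$\frac{|\nabla\varphi|_2^2}{2\pi}=\int_\delta^\infty K_1^2\,r\,dr-\delta^2\int_\delta^\infty K_1^2\,\frac{dr}r=\Big(L-\frac12\Big)-\frac12+o(1).$$

Write $t^2=\frac2L(1+\frac\xi L)$. For $\xi\le0$, (11) gives $J(\varphi_t)\le2\pi-\pi/L$ when $\delta$ is small.

Now let $\xi\ge0$. All $o(1)$ terms below are uniform in $\xi$. First,

$$\frac{t^2}2|\nabla\varphi|_2^2\le2\pi+\frac{2\pi}L\big(\xi-1+o(1)\big).$$

Since $a^2\ell>C_*$, we can choose $\ell'<\ell$ and $R>0$ with

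$$B:=\frac{a^2\ell'e^{-2\gamma}}{4\pi}\cdot\frac{R^2}{1+R^2}>\frac{e^{-3}}2.$$

For $|x|\le R$, (15) gives $\varphi(\delta x)=L-\frac12\log(1+|x|^2)+o(1)$. Hence

$$t^2\varphi(\delta x)^2=2L+2\xi-2\log(1+|x|^2)+o(1)(1+\xi).$$

We use $F(s)\ge\ell's^{-4}e^{s^2}$ for large $s$, together with $\delta^2e^{2L}=4e^{-2\gamma}$ and $1+\xi/L\le e^{\xi/L}$. Integrating over $B_{\delta R}$ gives

$$\frac{a^2}{\pi t^2}\int F(t\varphi)\ge\frac{2\pi}L\,B\,e^{2\xi-o(1)(1+\xi)}.$$

Consequently

$$\sup_{\xi\ge0}\frac L{2\pi}\big(J(\varphi_t)-2\pi\big)\le\max_{\xi\in\mathbb R}\big(\xi-1-Be^{2\xi}\big)+o(1)=-\frac{3+\log(2B)}2+o(1).$$

The right side is negative for small $\delta$. ∎

## 5. Proof of Theorem 3

Rescaling $u$ and $x$, we may assume $\alpha_0=\ell=1$ and $a_0^2<C_*$. For $T\ge3$ define

$$F(t)=\begin{cases}T^{-4}e^{T^2}(t/T)^{2T^2-4},&0\le t\le T,\\ t^{-4}e^{t^2},&t\ge T.\end{cases}$$

Then $f=F'$ is increasing and locally Lipschitz, and

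$$\Theta(t):=\frac{tf(t)}{F(t)}=2\max(t,T)^2-4.$$

So (F1)–(F3) hold. We also have $F(t)\le t^{-4}e^{t^2}$ for all $t>0$, $F(t)\le t^{14}$ for $t\le1$, and

$$\Theta(t)-2\log F(t)=-4+8\log t+4T^2\log_+(T/t). \tag{16}$$

We show that this $f$ works when $T$ is large. Suppose instead that along a sequence $T\to\infty$ there are positive solutions $(u,\omega)$ with $|u|_2\le a_0$. All limits below are taken along this sequence.

The Pohozaev identity gives $\omega|u|_2^2=2\int F(u)$, so $\omega>0$. By the theorem of Gidas, Ni and Nirenberg [9], $u$ is radial and strictly decreasing after a translation.

We may assume that $h:=u(0)\ge T$. Indeed, if $h<T$, then $u$ solves a pure power equation with exponent $\theta=2T^2-4$. With $\lambda=T/h$, the function $\lambda u(\lambda^{(\theta-2)/2}x)$ is a solution of height $T$ and smaller mass, for another $\omega$. Thus $h\to\infty$ and $\Theta(u)\le2h^2$.

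Use the variable $s=\log r$. Write $\Theta=\Theta(u)$ and

$$y=-u_s,\qquad W=r^2F(u),\qquad V=\omega r^2u^2,\qquad \Pi=y^2+2W-V,\qquad b=s+\frac uy.$$

The quantity $\Pi/r^2$ is twice the ODE energy, so $\Pi\ge0$. In particular $\omega h^2\le2F(h)$. Direct computation gives

$$y_s=\frac{\Theta W-V}u,\qquad W_s=\Big(2-\frac{\Theta y}u\Big)W,\qquad V_s=\Big(2-\frac{2y}u\Big)V,\qquad b_s=\frac{V-\Theta W}{y^2}, \tag{17}$$

and

$$\Pi_s=4W-2V,\qquad (uy+s\Pi)_s=(\Theta+2+4s)W-2(1+s)V. \tag{18}$$

Also $(y/u)_s=(\Pi+(\Theta-2)W)/u^2\ge0$.

The function $b$ is constant when $u$ is harmonic. We compute it just outside the concentration region and compare it with the value imposed by the decay of $u$.

**Step 1: the concentration region.** Define $s_0$ by $e^{2s_0}h^2F(h)=2$, so that $|s_0|\le Ch^2$. Put $z(\xi)=h\big(h-u(e^{s_0}\xi)\big)$ for $\xi\in\mathbb R^2$. Then

$$\Delta z=\frac{2(f(u)-\omega u)}{hF(h)}$$

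is bounded. As $z$ is radial with $z(0)=0$, it is locally bounded, and so $\Delta z=4e^{-2z}+o(1)$ locally uniformly. By uniqueness for the radial initial value problem, $z\to\log(1+|\xi|^2)$ in $C^1_{\rm loc}$.

With $x=s-s_0$, this gives, locally uniformly in $x$,

$$hy\to1+\tanh x,\qquad h^2W\to\varrho(x):=\tfrac12\operatorname{sech}^2x.$$

The substitution $t=\tanh x$ shows that $\int\varrho=1$ and $\int\varrho\log\varrho=\log2-2$. By Fatou's lemma,

$$\omega|u|_2^2=4\pi\int W\,ds\ge\frac{4\pi-o(1)}{h^2}. \tag{19}$$

In particular $\omega\ge ch^{-2}$.

**Step 2: the value of $b$.** Define $s_*<s_1$ by $u(s_*)=0.9h$ and $u(s_1)=0.8h$. Since $y/u$ is nondecreasing and $1+\tanh2>1.9$, we have $y/u\ge1.9h^{-2}$ for $x\ge2$. For $s\le s_1$ we have $\Theta\ge1.25h^2$. So $W_s\le-W/3$ on $[s_0+2,s_1]$. Also $h^2W\le2e^{2x}$ everywhere. Hence, using (17),

$$h^2W\le Ce^{-|x|/3},\qquad y\le\frac Ch,\qquad 0\le\log\frac hu\le\frac{C(1+|x|)}{h^2}\qquad\text{for }s\le s_1. \tag{20}$$

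Moreover $y\ge1/h$ on $[s_0+2,s_1]$. So both $s_*-s_0$ and $s_1-s_*$ lie between $ch^2$ and $Ch^2$.

For $s\le s_1$ we have $V_s\ge V$, and $V(s_1)\le Ch^{-2}$ because $\Pi\ge0$. Therefore $W(s_*)$, $V(s_*)$ and $\int_{-\infty}^{s_*}(1+|s|)V\,ds$ are all $O(e^{-ch^2})$. Integrating (18) gives, at $s=s_*$,

$$y^2=4\int_{-\infty}^{s_*}W\,ds+O(e^{-ch^2}),\qquad y^2b=\int_{-\infty}^{s_*}(\Theta+2+4s)W\,ds+O(e^{-ch^2}). \tag{21}$$

In particular $hy(s_*)\to2$. By (16),

$$\Theta+2+4s=4\log h-2+2\log(h^2W)+8\log\frac uh+4T^2\log_+\frac Tu.$$

Since $T\le h$, (20) shows that the last term lies between $0$ and $C(1+|x|)$.

Subtract $\log h$ times the first equation of (21) from the second, and multiply by $h^2$. By (20) and dominated convergence,

$$-2+2(\log2-2)-o(1)\le h^2y(s_*)^2\big(b(s_*)-\log h\big)\le C.$$

Thus

$$\log h+\tfrac12\log2-\tfrac32-o(1)\le b(s_*)\le\log h+C. \tag{22}$$

**Step 3: down to small values of $u$.** Define $s_2$ by $u(s_2)=h^{-1/2}$. Let $I=[s_*,\bar s]$ be the largest interval in $[s_*,s_2]$ on which

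$$1.9\le hy\le2.1\qquad\text{and}\qquad W\le h^{-2}.$$

Its length is at most $Ch^2$. On $I$ we have $V\le Ch^{-2}$ and $V_s\ge V$, so $\int_IV\le Ch^{-2}$. By (17) and (22), $b\le\log h+C$ on $I$. Hence, on $I$,

$$r^2=e^{2b-2u/y}\le Ch^2e^{-0.95hu},\qquad F(u)\le u^{-4}e^{u^2}\le h^2e^{0.9hu}.$$

So $W\le Ch^4e^{-\sqrt h/20}$ on $I$. Since $\int_IV/u\le Ch^{-3/2}$, (17) gives $hy=2+o(1)$ on $I$.

All the inequalities defining $I$ are therefore strict at $\bar s$, and so $\bar s=s_2$. Finally $\int_I\Theta W/y^2\to0$, so (17) gives

$$b(s_2)\ge b(s_*)-o(1). \tag{23}$$

**Step 4: the tail.** For $r\ge r_2=e^{s_2}$ we have $f(u)/u\le2h^2u^{12}\le2h^{-4}$. Put $\omega'=\omega-2h^{-4}$. By Step 1, $\omega'=(1-o(1))\omega$. For $r\ge r_2$ we have $\Delta u\ge\omega'u$, and the maximum principle gives

$$u(r)\le u(r_2)\frac{K_0(\sqrt{\omega'}\,r)}{K_0(\zeta)},\qquad \zeta=\sqrt{\omega'}\,r_2.$$

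Comparing derivatives at $r_2$ and using $K_1\ge K_0$, we obtain

$$\frac yu(s_2)\ge\frac{\zeta K_1(\zeta)}{K_0(\zeta)}\ge\zeta.$$

The left side is $O(h^{-1/2})$, so $\zeta\to0$. By (15),

$$b(s_2)\le\log r_2+\frac{K_0(\zeta)}{\zeta K_1(\zeta)}=\log\frac{2e^{-\gamma}}{\sqrt\omega}+o(1).$$

Together with (22) and (23), this gives $\omega h^2\le2e^{3-2\gamma}+o(1)$. Then (19) yields

$$|u|_2^2\ge2\pi e^{2\gamma-3}-o(1)=C_*-o(1).$$

This contradicts $|u|_2^2\le a_0^2<C_*$. ∎
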